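\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Stretch factors among bi-Perron units]{Orientable pseudo-Anosov stretch factors among bi-Perron units: the threshold is genus five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stretch factor of a pseudo-Anosov map of genus $g$ with orientable foliations is a bi-Perron unit, and it is the leading root of a reciprocal polynomial of degree $2g$. Baik, Rafiqi and Wu proved that for $g\geq 6$ these stretch factors have density zero among all such units, and asked what happens in lower genus. We show that the density is zero if and only if $g\geq 5$. In genus two, three and four, the number of distinct stretch factors up to $R$ has exact order $R^3$, $R^6$ and $R^{10}$ respectively. The ingredients are a family of mapping classes described by integer prototypes, and a count, on homology, of closed Teichm\"uller geodesics whose expanding eigenvalues are all large.
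\end{abstract}

\maketitle

\section{Introduction}

Fried~\cite{Fr} showed that the stretch factor $\lambda$ of a pseudo-Anosov map is a \emph{bi-Perron unit}: an algebraic unit whose conjugates lie in the annulus $1/\lambda\leq|z|\leq\lambda$. Results in the converse direction, such as~\cite{LP}, usually pass to a power and let the genus grow. Much less is known about the numbers that occur on a given surface.

Baik, Rafiqi and Wu~\cite{BRW} put this problem in statistical form. Fix a closed oriented surface $S$ of genus $g\geq2$. Let $\mathcal D_g(R)$ be the set of stretch factors $\lambda\leq R$ of pseudo-Anosov maps of $S$ with orientable foliations. Let $\mathcal B_g(R)$ be the set of bi-Perron units $\lambda\leq R$ that are the leading root of a monic reciprocal integer polynomial of degree at most $2g$. They observed that
$$\mathcal D_g(R)\subset\mathcal B_g(R)\qquad\text{and}\qquad|\mathcal B_g(R)|\asymp R^{g(g+1)/2}.$$
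By~\cite{EMR,H1} there are $O(R^{4g-3}/\log R)$ conjugacy classes of such maps, and they deduced that $|\mathcal D_g(R)|/|\mathcal B_g(R)|\to0$ for $g\geq6$. They asked whether this persists in lower genus. For $g\leq5$ the maps outnumber the units, so counting maps cannot decide the question. We settle all the remaining cases.

\begin{Theorem}\label{thm:main}
The ratio $|\mathcal D_g(R)|/|\mathcal B_g(R)|$ tends to zero if and only if $g\geq5$. More precisely:
\begin{enumerate}
\item if $g\in\{2,3,4\}$, then $|\mathcal D_g(R)|\asymp R^{g(g+1)/2}$;
\item if $g\geq5$, then $|\mathcal D_g(R)|\ll R^{g(g+1)/2-\eta}$ for some $\eta>0$.
\end{enumerate}
\end{Theorem}

A typical reciprocal polynomial with roots bounded by $R$ has $g$ roots of size about $R$. The homology action of a typical pseudo-Anosov map does not~\cite{H2}. Both parts of the theorem are therefore about a sparse family of maps, which the next result measures. Order the eigenvalues of $\varphi_*$ on $H_1(S,\Z)$ so that $|\lambda_1|\geq\dots\geq|\lambda_{2g}|$, and put
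$$\kappa=\lfloor 11(g-1)/3\rfloor.$$

\begin{Theorem}\label{thm:upper}
Let $g\geq3$ and $\delta>0$. There is $\eta>0$ with the following property. Let $\varphi$ range over the pseudo-Anosov maps of $S$ with orientable foliations, stretch factor at most $R$, and $|\lambda_1\cdots\lambda_g|\geq R^{g-\eta}$. Then the matrices $\varphi_*$ lie in $O(R^{\kappa+\delta})$ conjugacy classes of $\Sp(2g,\Z)$.
\end{Theorem}

For $g=3,4,5$ we have $\kappa=7,11,14$, while $g(g+1)/2=6,10,15$. This accounts for the threshold.

\begin{Remark}
For pseudo-Anosov maps with arbitrary foliations, density zero in $\mathcal B_g(R)$ is proved in~\cite{BRW} for $g\geq10$. Theorem~\ref{thm:main} shows that this statement also fails for $g\leq4$. We do not decide that version for $5\leq g\leq9$.
\end{Remark}

\subsection*{Outline}
\begin{enumerate}
\item We attach $g-2$ tori to a surface of genus two. Each torus is described by a prototype $(u,s)$, where $u$ is the trace of a linear automorphism and $s$ is a prime. The surface has two transverse decompositions along annuli, and our maps carry one to the other. Integer prototypes, and changes of decomposition inside a slit torus, were used to classify Teichm\"uller curves by McMullen~\cite{Mc2} in genus two and by Lanneau and Nguyen~\cite{LN} in higher genus.

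\item The maps preserve a class of positive loops, much as in Penner's construction~\cite{Pe}. Their stretch factors can thus be read on homology, where the characteristic polynomial has a simple form.

\item For $g=4$ we get about $R^{11}$ maps. Since $s$ is prime, the Brun--Titchmarsh inequality bounds the number of pairs with the same polynomial. This gives the first part of Theorem~\ref{thm:main}.

\item If all the expanding eigenvalues are large, the axis of $\varphi$ spends most of its time near nodal curves whose components have genus at most one. This is a finite-time version of an argument of Forni~\cite{Fo}.

\item We cut the axis into segments of fixed length, as in~\cite{EM,EMR}, but record only the action on homology. Twists about homologous curves are then counted once, and components of genus zero contribute almost nothing. An inequality for the dual graph gives the exponent $\kappa$.
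\end{enumerate}

\subsection*{Reader's guide}
Section~\ref{sec:back} lists the results that we quote. The maps are built in Section~\ref{sec:proto} and counted in Section~\ref{sec:low}. Sections~\ref{sec:seg} and~\ref{sec:high} prove the upper bounds and do not use the two preceding sections.

\section{Background and tools}\label{sec:back}

Unless stated otherwise, implied constants depend only on $g$. We write $i(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for geometric and algebraic intersection numbers.

\subsection{Trace polynomials}
The characteristic polynomial of $\varphi_*$ has the form $x^gf(x+1/x)$, with $f\in\Z[y]$ monic of degree $g$. We call $f$ the \emph{trace polynomial} of $\varphi$. The spectral radius $\rho(\varphi_*)$ is $O(R)$ if and only if, for each $j$, the coefficient of $y^{g-j}$ in $f$ is $O(R^j)$.

We use three facts about a mapping class $\varphi$.
\begin{itemize}
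\item If the characteristic polynomial of $\varphi_*$ is irreducible, not cyclotomic, and not a polynomial in $x^k$ for any $k\geq2$, then $\varphi$ is pseudo-Anosov~\cite[Lemma 5.1]{CB}.
\item If $\varphi$ is pseudo-Anosov with stretch factor $\lambda$, then $i(\varphi^ka,a)^{1/k}\to\lambda$ for every essential simple closed curve $a$~\cite{FLP}.
\item In that case $\rho(\varphi_*)\leq\lambda$, with equality if and only if the foliations are orientable. When they are, $\lambda$ or $-\lambda$ is an eigenvalue of $\varphi_*$~\cite{BB}.
\end{itemize}

\subsection{Primes}
Put $\psi(d)=\prod_{p\mid d}(1-1/p)^{-1}$. Then $\sum_{d\leq N}\psi(d)^4\ll N$. By the Brun--Titchmarsh inequality, $N\geq2$ consecutive terms of an arithmetic progression with difference $d$ include $O(\psi(d)N/\log N)$ primes. By the P\'olya--Vinogradov inequality, the partial sums of a nonprincipal character modulo $d$ are $O(\sqrt d\log d)$. See~\cite{MV}.

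\subsection{Teichm\"uller space}
We normalize the Teichm\"uller distance $d$ so that a pseudo-Anosov map translates its axis by $\log\lambda$. Hyperbolic lengths satisfy Wolpert's inequality $\ell_{X'}(c)\leq e^{2d(X,X')}\ell_X(c)$~\cite{Wo}. Fix a small $\eps_0>0$. Curves of length at most $\eps_0$ are called \emph{short}, and a surface has at most $3g-3$ of them.

Let $\mu,\mu'$ be short markings of $X,X'$, and let $\Gamma'$ be the set of curves that are short on both. Rafi's formula~\cite[Theorems 1.1 and 6.1]{Ra} says that, up to additive and multiplicative constants, $d(X,X')$ equals
\begin{equation}\label{eq:rafi}
\sum_Y[d_Y(\mu,\mu')]_k+\sum_{c\notin\Gamma'}\log[d_c(\mu,\mu')]_k+\max_{c\in\Gamma'}d_{\mathbb H}\Big(\frac{i}{\ell_X(c)},\,d_c(\mu,\mu')+\frac{i}{\ell_{X'}(c)}\Big)+\max_c\log\frac1{\ell(c)}.
\end{equation}
Here $Y$ runs over non-annular subsurfaces, terms below the large threshold $k$ are omitted, and the last maximum is over the curves short on just one of $X,X'$. Together with the Masur--Minsky distance formula~\cite{MM}, this shows that a mapping class moving a base point by $D$ has word length $e^{O(D+1)}$. The same holds on punctured surfaces.

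Finally, suppose that $X_n$ converges to a nodal surface in augmented Teichm\"uller space, and let $\omega_n\neq0$ be holomorphic $1$-forms on $X_n$. Let $Y$ be a component of the complement of the nodes. After passing to a subsequence, positive multiples of $\omega_n$ converge locally uniformly on $Y$ to a nonzero holomorphic form. This is~\cite[Theorem A.3.1]{Mc1}, applied to $\omega_n^2$.

\section{Prototypes}\label{sec:proto}

In this section $g\in\{2,3,4\}$, and \emph{bounded} means bounded by an absolute constant.

\subsection{Tori with three marked points}

\begin{Definition}
A \emph{prototype} is a pair $(u,s)$, where $u\geq3$ is an integer, $s>u+1$ is a prime, and $u^2-4$ is a square modulo $s$.
\end{Definition}

For each prototype fix $\alpha$ with $\alpha(u-\alpha)\equiv1\pmod s$, and set
$$A=\begin{pmatrix}\alpha&(\alpha(u-\alpha)-1)/s\\ s&u-\alpha\end{pmatrix}\in\mathrm{SL}(2,\Z),\qquad w=\begin{pmatrix}1\\0\end{pmatrix},\qquad\sigma=\frac{w}{u+1}.$$
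Writing $\wedge$ for the determinant, we have
\begin{equation}\label{eq:w}
w\wedge Aw=s,\qquad(A^{-1}+1+A)\sigma=w.
\end{equation}
On $E=\R^2/\Z^2$ put $P=0$ and $Q=\sigma$. We also write $\sigma$ for the oriented segment from $P$ to $Q$. By~\eqref{eq:w}, each of the following affine maps permutes three points cyclically:
\begin{align*}
\text{first kind:}&&F(z)&=Az+\sigma,&O&=\sigma+A\sigma,&&P\mapsto Q\mapsto O\mapsto P;\\
\text{second kind:}&&F(z)&=A(z-\sigma),&O&=-A\sigma,&&P\mapsto O\mapsto Q\mapsto P.
\end{align*}
The second coordinate of $O$ is $\pm s/(u+1)\notin\Z$, so $O$ is not on $\sigma$.

Let $\sigma^+$ be the component of $\sigma$ in the expanding eigenline of $A$, and let $C$ be the convex cone spanned by $\sigma$ and $\sigma^+$. The vector $A\sigma$ is a positive combination of $\sigma$ and $\sigma^+$, and $\sigma\wedge A\sigma>0$. Hence
\begin{equation}\label{eq:cone}
AC\subset C,\qquad\sigma\wedge v>0\ \text{ for all }v\in AC\setminus\{0\}.
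\end{equation}

\subsection{The surface and its two decompositions}

Take $E_1$ of the first kind and $E_2$ of the second kind, with prototypes $(u_1,s_1)$ and $(u_2,s_2)$. If $j>g-2$, replace $E_j$ by a sphere. This sphere carries a segment $\sigma_j$ from $P_j$ to $Q_j$, a point $O_j\notin\sigma_j$, and a fixed orientation-preserving map $F_j$ inducing the same permutation as above.

In $Z=\R^2/(4\Z)^2$ let $I_1$ be the segment from $(0,1)$ to $(1,0)$, and $I_2$ the segment from $(2,3)$ to $(3,2)$. Slit $Z$ along $I_j$ and $E_j$ along $\sigma_j$. Glue the left bank of each slit to the right bank of the other, matching initial points. Blow up $O_1$ and $O_2$ to circles and join them by an annulus $U$. The result is a surface $S$ of genus $g$.

Consider the following annuli in $Z$:
$$V=[1,2]\times\R/4\Z,\quad V'=[3,4]\times\R/4\Z,\quad H=\R/4\Z\times[1,2],\quad H'=\R/4\Z\times[3,4].$$
The complement of $V\cup V'\cup U$ has two components. The $j$-th consists of the slit $E_j$ and a parallelogram, namely a vertical strip of $Z$ cut along $I_j$. Collapsing the parallelogram vertically onto $\sigma_j$ identifies this component, up to isotopy, with the real blow-up $\widehat E_j$ of $E_j$ at $P_j,Q_j,O_j$. This is the \emph{vertical decomposition} of $S$. Using $H,H',U$ and collapsing horizontally, we get the \emph{horizontal decomposition}, whose pieces are again $\widehat E_1$ and $\widehat E_2$. We make these identifications in the same way near $\sigma_j$ for all prototypes.

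The \emph{positive} way to cross $V,V'$ is to the right, to cross $H,H'$ is upwards, and to cross $U$ is from $E_1$ to $E_2$. A boundary circle of a piece is a \emph{source} $(+)$ if positive crossings enter the piece there, and a \emph{sink} $(-)$ otherwise. The annuli are attached as follows.
$$\begin{array}{l|ccc|ccc}
&P_1&Q_1&O_1&P_2&Q_2&O_2\\\hline
\text{vertical}&V'\,(+)&V\,(-)&U\,(-)&V\,(+)&V'\,(-)&U\,(+)\\
\text{horizontal}&H\,(-)&H'\,(+)&U\,(-)&H'\,(-)&H\,(+)&U\,(+)
\end{array}$$
Regard $F_j$ as a map from the $j$-th vertical piece to the $j$-th horizontal piece. The table shows that $F_1$ and $F_2$ extend to a homeomorphism of $S$ with
$$V\to U,\qquad U\to H,\qquad V'\to H',$$
which respects positive crossings.

All the arcs we use in a torus have tangent vectors $v$ with $\sigma_j\wedge v\geq0$. They therefore meet each boundary circle in a fixed half of it. In a sphere we use only finitely many arcs. So the \emph{winding} of a crossing of an annulus, counted in turns, is defined up to a bounded error. Choose the extension $\varphi_{0,0}$ to change windings by a bounded amount. Let $\varphi=\varphi_{m,n}$ be $\varphi_{0,0}$ followed by $m$ rightward Dehn twists in $H$ and $n$ rightward Dehn twists in $H'$.

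Let $a_0$ be the core of $V$ and put $a_k=\varphi^k(a_0)$. Then $a_1$ is the core of $U$ and $a_2$ is the core of $H$. The core $b$ of $V'$ can be oriented so that $b=a_0+a_1$ in homology.

\subsection{Positive loops}

A loop is \emph{positive} if, in the vertical decomposition, it consists of positive crossings of the annuli and of arcs in the pieces from a source to a sink, of the following form. In a torus the arc is polygonal with directions in $C_j$, and has no marked point in its interior. In a sphere it is a fixed simple arc, one for each source and sink.

\begin{Proposition}\label{prop:pos}
There is an absolute constant $n_0$ such that, for $m,n\geq n_0$ and $k\geq2$, the curve $a_k$ is homotopic to a positive loop with bounded windings. In particular $i(a_k,a_0)=|\langle a_k,a_0\rangle|$.
\end{Proposition}

\begin{proof}
The curve $a_2$ is positive: it runs along $\sigma_1$ and $\sigma_2$ and crosses $V$ and $V'$ once each. Let $\gamma$ be a positive loop with bounded windings, and consider $\varphi(\gamma)$ in the horizontal decomposition. Its windings in $H$ and $H'$ are $m+O(1)$ and $n+O(1)$. By~\eqref{eq:cone}, its arcs in a torus have directions in $A_jC_j\subset C_j$ and cross $\sigma_j$ only from right to left.

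An arc may start at $Q_j$ or end at $P_j$. In that case slide the endpoint slightly into $\sigma_j$. This replaces a short piece of direction $v$ by one of direction $v+\sigma_j\in C_j$. In a sphere, we may take the arcs disjoint from the interior of $\sigma_j$, leaving $Q_j$ on the left bank and reaching $P_j$ on the right bank.

Now undo the horizontal collapse. The part of the loop in $Z$ consists of paths from a slit to a slit, of two types.
\begin{enumerate}
\item Each crossing of $\sigma_j$ becomes a horizontal path going once around $Z$ to the right.
\item Each crossing of $H$ or $H'$ with winding $r$ is homotopic to a straight segment from the top of one slit to the bottom of the other. Its height is close to $1$ and its horizontal displacement is $4r+O(1)$, which is positive if $n_0$ is large.
\end{enumerate}
These paths move to the right and rise by less than $2$. They therefore cross $V$ and $V'$ positively, and their windings there obey an absolute bound that does not depend on the windings of $\gamma$.

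Finally collapse vertically. The portions of these paths inside the vertical strips become subsegments of $\sigma_j$, with their given orientation. Since $\sigma_j\in C_j$, the resulting arcs in a torus have directions in $C_j$. In a sphere they are homotopic to simple arcs, so they agree with the fixed arcs up to bounded winding. The windings in $U$ are those of $\gamma$ in $V$, up to a bounded error. Thus the bounds do not grow under iteration, and the first claim follows by induction.

A positive loop crosses $a_0$ always in the same direction. This gives the second claim.
\end{proof}

\subsection{The trace polynomial}

\begin{Proposition}\label{prop:poly}
The trace polynomial of $\varphi_{m,n}$ is
\begin{equation}\label{eq:f}
f(y)=\prod_{j\leq g-2}(y-u_j)\cdot\Big(f_0(y)+\sum_{j\leq g-2}\frac{\pm s_j}{y-u_j}\Big),
\end{equation}
where $f_0(y)=y^2-cy-c'\in\Z[y]$ and the signs depend only on $j$. Moreover:
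\begin{enumerate}
\item for given prototypes, $f$ determines $(m,n)$;
\item if $u_j\in[R,3R]$, $s_j\leq2R^3$, $n_0\leq m\leq R^2$ and $n_0\leq n\leq R$, then $c\ll R$ and $c'\ll R^2$. In particular $\rho(\varphi_*)\ll R$.
\end{enumerate}
\end{Proposition}

The second assertion needs the following lemma.

\begin{Lemma}\label{lem:cross}
If $u\in[R,3R]$ and $s\leq2R^3$, then for $k=1,2$ the segment $F^k\sigma$ meets $\sigma$ at most $O(R^k)$ times.
\end{Lemma}

\begin{proof}
The number of intersections is at most the number of integer points in the parallelogram $D=\{t\sigma+t'A^k\sigma:|t|,|t'|\leq1\}$. Put $q(v)=v\wedge Av$, so that $q(\sigma)=s/(u+1)^2\ll R$. The area of $D$ is $4u^{k-1}q(\sigma)\ll R^k$. If the integer points are not collinear, Pick's formula gives the result.

Otherwise they are the points $je$ with $|j|\leq J$, for some $e\in\Z^2\setminus\{0\}$. Since $A$ has no rational eigenvector, $|q(e)|\geq1$. On $D$ we have
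$$|q(t\sigma+t'A^k\sigma)|=q(\sigma)\,|t^2+t'^2+tt'\tr A^k|\ll R^{k+1}.$$
Hence $J\ll R^{(k+1)/2}\leq R^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We have $\langle a_k,a_{k+1}\rangle=0$, and we choose the sign of the intersection form so that $\langle a_{k+2},a_k\rangle=1$. Then $a_{-1},a_0,a_1,a_2$ span a unimodular lattice of rank four.

Fix a torus $E=E_j$ and drop the index. The segments $F^{-1}\sigma$ and $\sigma$ connect the three marked points. So each $e\in\Z^2=H_1(E,\Z)$ has a unique lift $\tilde e\in H_1(E\setminus\{P,Q,O\},\Z)$ with zero intersection with both segments. This lift can be represented off $\sigma$, and thus defines a class on $S$ orthogonal to $a_0,a_1,a_2$.

The class $F\tilde e$ has zero intersection with $\sigma$ and $F\sigma$. By~\eqref{eq:w}, the three segments $F^{-1}\sigma,\sigma,F\sigma$ form a cycle of class $w$. So $F\tilde e$ has intersection $\pm Ae\wedge w$ with $F^{-1}\sigma$. A small loop around $O$ meets $F^{-1}\sigma$ once, misses $\sigma$, and is homologous to $\pm a_1$. Therefore
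$$\varphi_*\tilde e=\widetilde{Ae}\pm(Ae\wedge w)\,a_1.$$
It follows that $\langle\tilde e,a_{-1}\rangle=\langle\varphi_*\tilde e,a_0\rangle=0$. Thus $H_1(S,\Z)$ is the orthogonal sum of the span of $a_{-1},\dots,a_2$ and of the lifted lattices. Write $a_3=\sum_{i=-1}^2c_ia_i+\sum_j\tilde z_j$. The relations $\langle a_3,\varphi_*\tilde e\rangle=0$ and $\langle a_3,a_1\rangle=1$ give $z_j=\pm w$.

We now know the matrix of $\varphi_*$. Since $(x-A)^{-1}=(x-A^{-1})/(x^2-ux+1)$, we have
$$A(x-A)^{-1}w\wedge w=-s/(y-u),\qquad y=x+1/x.$$
Taking the Schur complement of the torus blocks, we find that $\det(x-\varphi_*)$ equals
$$\prod_j(x^2-u_jx+1)\cdot\Big(x^4-c_2x^3-c_1x^2-c_0x-c_{-1}+x^2\sum_j\frac{\pm s_j}{y-u_j}\Big).$$
This polynomial is reciprocal, so $c_{-1}=-1$ and $c_0=c_2$. We obtain~\eqref{eq:f} with $c=c_2$ and $c'=c_1+2$.

For (1), note that $\varphi_{m,n}$ is $\varphi_{0,0}$ preceded by twists about $a_1$ and $b$. We have $\langle\varphi a_1,a_1\rangle=0$, $\langle\varphi^2a_1,a_1\rangle=1$ and $\langle\varphi b,b\rangle=1$. Hence, on homology,
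$$\tr\varphi_{m,n}=\tr\varphi_{0,0}\pm n,\qquad\tr\varphi_{m,n}^2=\tr\varphi_{0,n}^2\pm2m.$$

For (2), note that $\langle a_3,a_0\rangle=c_2$ and $\langle a_4,a_0\rangle=\langle a_3,a_{-1}\rangle=c_2^2+c_1$. It suffices to show that $a_3$ crosses $V$ at most $O(R)$ times and $a_4$ at most $O(R^2)$ times. We follow the proof of Proposition~\ref{prop:pos}, where a path of type (1) crosses $V$ once and a path of type (2) crosses it $r+O(1)$ times.

In the horizontal decomposition, $a_3$ consists of $F_1\sigma_1$, $F_2\sigma_2$, one crossing of $U$ and one of $H'$. By Lemma~\ref{lem:cross} it crosses $V$ and $V'$ at most $O(R)$ times. In the vertical decomposition it then consists of the segments $F_j\sigma_j$ cut into pieces, $O(R)$ subsegments of the $\sigma_j$, one crossing of $U$, and $O(R)$ crossings of $V$ and $V'$.

Apply $\varphi$ once more. By Lemma~\ref{lem:cross}, the arcs of $a_4$ cross the $\sigma_j$ at most $O(R^2)+O(R)\cdot O(R)$ times. The curve $a_4$ crosses $H$ once and $H'$ at most $O(R)$ times. So it crosses $V$ at most $O(R^2+m+Rn)=O(R^2)$ times. The last assertion of (2) follows from~\eqref{eq:f}.
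\end{proof}

\section{Genus two, three and four}\label{sec:low}

\begin{Proposition}\label{prop:count}
For $g\in\{2,3,4\}$ and $R$ large, the maps of Proposition~\ref{prop:poly}(2) have $\gg R^{g(g+1)/2}$ distinct trace polynomials.
\end{Proposition}

We take $s_j\in[R^3,2R^3]$ from now on. Let $\pi\asymp R^3/\log R$ be the number of primes in this interval.

\begin{Lemma}\label{lem:primes}
For all but $O(\log^2R)$ integers $u\in[R,3R]$, there are at least $\pi/4$ prototypes $(u,s)$ with $s\in[R^3,2R^3]$.
\end{Lemma}

\begin{proof}
For odd $k$, let $\chi_u(k)$ be the Jacobi symbol $\big(\frac{u^2-4}{k}\big)$. Let $\mathcal U$ be the set of exceptions. For $u\in\mathcal U$ we have $\sum_s\chi_u(s)\leq-\pi/2$. By Cauchy--Schwarz,
$$|\mathcal U|^2\pi/4\leq\sum_s\Big(\sum_{u\in\mathcal U}\chi_u(s)\Big)^2\leq\sum_{u,u'\in\mathcal U}\ \sum_{k\leq2R^3,\ k\text{ odd}}\chi_u(k)\chi_{u'}(k).$$
If $(u^2-4)(u'^2-4)$ is not a square, the inner sum is $O(R^2\log R)$ by P\'olya--Vinogradov. If it is a square, then $(u'+\sqrt{u'^2-4})/2$ is a unit of $\mathbb Q(\sqrt{u^2-4})$ between $1$ and $3R$. For each $u$ there are $O(\log R)$ such $u'$. Thus
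$$|\mathcal U|^2\pi\ll|\mathcal U|^2R^2\log R+|\mathcal U|R^3\log R,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
A \emph{tuple} is a choice of prototypes and of $(m,n)$. By Proposition~\ref{prop:poly}(1), a tuple is determined by its prototypes and $f_0$. If there are $N_1$ tuples, and $N_2$ ordered pairs of tuples with the same $f$, then there are at least $N_1^2/N_2$ distinct polynomials.

\medskip\noindent\textbf{Case $g=2$.} There are $\gg R^3$ tuples and their polynomials are distinct.

\medskip\noindent\textbf{Case $g=3$.} By Lemma~\ref{lem:primes}, $N_1\asymp R^7/\log R$. Consider two tuples with prototypes $(u,s)$, $(u',s')$ and the same $f=(y-u)f_0\pm s$. If $u=u'$, then $s=|f(u)|=s'$ and the tuples coincide. Otherwise
$$\pm s'=(u'-u)f_0(u')\pm s.$$
Fix $u,s,u'$ and the coefficient $c$ of $f_0$. As $c'$ varies, $s'$ runs through $O(R^2)$ terms of a progression with difference $|u-u'|$. Since $s'$ is prime, there are $O(\psi(|u-u'|)R^2/\log R)$ choices of $c'$. Summing over $u,s,u',c$ gives $N_2\ll R^8/\log^2R$. Hence $N_1^2/N_2\gg R^6$.

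\medskip\noindent\textbf{Case $g=4$.} We keep only the tuples with $u_1\in[R,1.1R]$ and $u_2=u_1+q$, where $q\in[R,1.1R]$ is prime. By Lemma~\ref{lem:primes}, $N_1\asymp R^{11}/\log^3R$. Formula~\eqref{eq:f} gives $f(u_j)=\pm qs_j$.

Consider two tuples with the same $f$, and mark the data of the second with primes. If $u_j=u_j'$ for some $j$, then $qs_j=q's_j'$. This forces $q=q'$, and the tuples coincide. Otherwise each of the four numbers $|u_j'-u_i|$ is nonzero, less than $2q'$, and different from $q'$. So
$$d_j=|(u_j'-u_1)(u_j'-u_2)|$$
is prime to $q'$. Fix $u_1,q,s_1,s_2,u_1',q'$. Evaluating~\eqref{eq:f} at $u_j'$ gives
$$\pm q's_j'=\pm d_jf_0(u_j')+(\text{a fixed integer}),\qquad j=1,2.$$
Thus $f_0(u_j')=O(R^2)$ lies in a fixed class modulo $q'$, and $s_j'$ lies among $O(R)$ terms of a progression with difference $d_j$. This leaves $O(\psi(d_j)R/\log R)$ choices for $f_0(u_j')$. The two values $f_0(u_1')$ and $f_0(u_2')$ determine $f_0$, hence both tuples.

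For fixed $u_1,q,q'$, the product $\psi(d_1)\psi(d_2)$ is at most a product of four factors $\psi(|u_1'+\text{const}|)$. By H\"older's inequality its sum over $u_1'$ is $O(R)$. Therefore
$$N_2\ll N_1+R\cdot\Big(\frac R{\log R}\Big)^2\cdot\Big(\frac{R^3}{\log R}\Big)^2\cdot R\cdot\Big(\frac R{\log R}\Big)^2\ll\frac{R^{12}}{\log^6R},$$
and $N_1^2/N_2\gg R^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The polynomials of Proposition~\ref{prop:count} lie in a box with sides $O(R),\dots,O(R^g)$. Modulo a prime $p$, the proportion of monic $f$ for which $x^gf(x+1/x)$ is irreducible tends to $1/(2g)$ as $p\to\infty$~\cite{Ca}. Sieving by a large finite set of primes shows that $x^gf(x+1/x)$ is reducible for only $o(R^{g(g+1)/2})$ polynomials in the box. We discard these, the cyclotomic ones, and those with $\tr\varphi_*=0$. There remain $\gg R^{g(g+1)/2}$ polynomials, and the corresponding maps are pseudo-Anosov by the Casson--Bleiler criterion.

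By Proposition~\ref{prop:pos},
$$\lambda=\lim_k i(a_k,a_0)^{1/k}=\lim_k|\langle a_k,a_0\rangle|^{1/k}\leq\rho(\varphi_*).$$
So the foliations are orientable and $\lambda=\rho(\varphi_*)\ll R$. By irreducibility, $\lambda$ determines the characteristic polynomial up to $x\mapsto-x$. Rescaling $R$ gives the lower bound. The upper bound follows from $\mathcal D_g(R)\subset\mathcal B_g(R)$.
\end{proof}

\section{Segments of Teichm\"uller geodesics}\label{sec:seg}

From now on $g\geq3$, and $K$ denotes a constant depending only on $g$ that may increase from line to line.

\subsection{Changes of marking}

Choose one pants decomposition of each topological type, with Fenchel--Nielsen coordinates. Let $\Fc$ be the union of the boxes in which the lengths are at most the Bers constant and the twists are between zero and one full turn. The translates of $\Fc$ by $\Mod(S)$ cover Teichm\"uller space. Its closure $\overline\Fc$ in augmented Teichm\"uller space is compact, and the short markings of its points form a finite set. Let $\mathcal C$ be the finite set of multicurves, possibly empty, contained in one of the chosen pants decompositions. Since $\eps_0$ is small, the short curves on a point of $\Fc$ form an element of $\mathcal C$.

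Given $T\geq1$, let $\Gamma(X)$ be the set of curves of length at most $\eps_0e^{-2T}$ on $X$. For a multicurve $\Gamma$, let $[\Gamma]$ be the set of nonzero homology classes of its curves, taken up to sign, and let $h(\Gamma)=|[\Gamma]|$. Let $N_\Gamma\subset\Sp(2g,\Z)$ be the abelian group generated by the transvections $\tau_v$, $v\in[\Gamma]$.

\begin{Proposition}\label{prop:coarse}
Let $X\in\Fc$ and $X'\in\gamma\Fc$, with $d(X,X')\leq T$. Then $\gamma=\tau\beta$, where $\tau$ twists at most $e^{KT}/\ell_X(c)$ times about each $c\in\Gamma(X)$, and $\beta$ moves a fixed base point $o$ by at most $KT$.

In particular, for fixed $T$ only finitely many $\beta$ occur. The matrices $\beta_*^{\pm1}$ have norm at most $e^{KT}$, so $\beta_*$ takes $e^{O(T)}$ values.
\end{Proposition}

\begin{proof}
Let $\mu$ be a short marking of $o$. Up to bounded errors in all subsurface distances, $\mu$ and $\gamma\mu$ are short markings of $X$ and $X'$. The curves of $\Gamma(X)$ are short on both surfaces. For $c$ short on both, \eqref{eq:rafi} gives $d_c(\mu,\gamma\mu)\leq e^{O(T)}/\ell_X(c)$. If such a curve is not in $\Gamma(X)$, this bound is $e^{O(T)}$.

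Choose the multitwist $\tau$ so that $d_c(\mu,\tau^{-1}\gamma\mu)=O(1)$ for $c\in\Gamma(X)$. These curves are base curves of both short markings, so the other subsurface distances change by $O(1)$. Applying~\eqref{eq:rafi} to $o$ and $\beta o$, where $\beta=\tau^{-1}\gamma$, gives $d(o,\beta o)=O(T)$. The bound on norms holds because Hodge norms change by a factor at most $e^d$ over a distance $d$.
\end{proof}

\subsection{Good segments}

Let $(X_t)$ be the Teichm\"uller geodesic generated by a holomorphic $1$-form $\omega$, so that $X_t$ carries the form $e^t\operatorname{Re}\omega+ie^{-t}\operatorname{Im}\omega$. Let $\|\cdot\|_t$ be the Hodge norm of $X_t$ on $H^1(S,\R)$. For $t<t'$, let $\nu_1\geq\dots\geq\nu_g$ be the $g$ largest singular values of the identity map from $\|\cdot\|_t$ to $\|\cdot\|_{t'}$. Each is at most $e^{t'-t}$, so the \emph{defect}
$$\Delta(t,t')=g(t'-t)-\log(\nu_1\cdots\nu_g)$$
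is nonnegative. The product $\nu_1\cdots\nu_g$ is an operator norm on $\Lambda^gH^1$. Hence $\Delta(t,t'')\geq\Delta(t,t')+\Delta(t',t'')$.

\begin{Definition}
Given $\delta,\eps,\xi>0$, the segment $(X_t)_{0\leq t\leq T}$ is \emph{good} if:
\begin{enumerate}
\item $\Delta(0,T)\leq\xi$;
\item the curves of $\Gamma(X_0)$ have length at most $\xi$ on $X_0$;
\item all other curves have length at least $\eps$ on $X_0$, on $X_T$, and on $X_t$ for all $t$ outside a set of measure at most $\delta T$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:fine}
Let $0<\delta<1$ and $0<\eps<\eps_0$. There is $C(\eps)$ such that for every $T\geq\log(1/\eps)$ there is $\xi\in(0,\eps_0e^{-2T})$ with the following property. Fix $\Gamma\in\mathcal C$, and consider all good segments with $X_0\in\Fc$ and $\Gamma(X_0)=\Gamma$, and all $\gamma$ with $X_T\in\gamma\Fc$. Then there are at most
$$C(\eps)\,T^K\,e^{(\kappa-h(\Gamma)+K\delta)T}$$
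distinct cosets $N_\Gamma\gamma_*$.
\end{Proposition}

The proof uses three lemmas.

\begin{Lemma}\label{lem:limit}
Let $(X_{n,t})$ be geodesics generated by forms $\omega_n$, with $\Delta(0,T)\to0$. Suppose that $X_{n,0}$ converges to a nodal surface, and that positive multiples of $\omega_n$ converge to $\zeta\neq0$ on a component $Y$. Then $Y$ has genus at most one. If it has genus one, $\zeta$ is holomorphic on its compactification $\overline Y$.
\end{Lemma}

\begin{proof}
Suppose that $\Delta(0,T)\leq\xi$. Then $\|\cdot\|_T\geq e^{T-\xi}\|\cdot\|_0$ on a subspace of $H^1(S,\R)$ of dimension $g$. Represent its elements as $\operatorname{Re}(p\,\omega)$, with $p\,\omega$ holomorphic on $X_0$, and let $W$ be the real space of these functions $p$. The squared Hodge norm on $X_T$ is at most the energy of any representative. So, in $L^2(|\omega|^2)$,
$$e^{-2T}\|\operatorname{Re}p\|^2+e^{2T}\|\operatorname{Im}p\|^2\geq e^{2T-2\xi}\|p\|^2.$$
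As $T\geq1$, this gives $\|\operatorname{Re}p\|^2\leq3\xi\|p\|^2$ for $p\in W$. For small $\xi$, the spaces $W$ and $iW$ are therefore nearly orthogonal. Every holomorphic form is then $\theta=(p+ip')\omega$ with $p,p'\in W$, and the holomorphic form $\theta^*=(-p+ip')\omega$ satisfies
\begin{equation}\label{eq:conj}
\|\theta^*-\bar\theta\,\omega/\bar\omega\|_{L^2}\ll\sqrt\xi\,\|\theta\|_{L^2}.
\end{equation}

Let $\theta$ be a holomorphic form on $\overline Y$. Represent the class of $\operatorname{Re}\theta$ by a closed form with compact support in $Y$, and transport it to $X_{n,0}$. Let $\theta_n$ be the holomorphic form whose real part is cohomologous to it. The $\theta_n$ are bounded in $L^2$. Any limit on $Y$ extends to $\overline Y$ and has the same real periods as $\theta$, so it equals $\theta$.

Along a subsequence $\theta_n^*$ converges on $Y$ to a holomorphic form $\theta^*$. By~\eqref{eq:conj}, $\theta^*/\zeta=\overline{\theta/\zeta}$. Thus $\theta/\zeta$ is both meromorphic and antimeromorphic, hence constant. Every holomorphic form on $\overline Y$ is therefore a multiple of $\zeta$.
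\end{proof}

\begin{Lemma}\label{lem:torus}
Let $\mathcal K$ be a compact subset of the Teichm\"uller space of a torus with $n\geq1$ punctures. Consider the pure mapping classes $\gamma$ for which a real affine stretch with factors $e^{\pm T}$ takes some point of $\mathcal K$ into $\gamma\mathcal K$. Their number is $O_{\mathcal K}(e^{(n+1)T})$.
\end{Lemma}

\begin{proof}
Constants may depend on $\mathcal K$. Write a point of Teichm\"uller space as $(z,\tilde p)$. Here $z$ is a flat structure of area one on $\R^2/\Z^2$, and $\tilde p$ lies in the universal cover of the space of configurations of $n-1$ points in $\R^2/\Z^2\setminus\{0\}$. An affine stretch fixes $\tilde p$ and moves $z$ by $T$. So the possible endpoints have $z$ in one of $O(e^{2T})$ unit balls. They have $\tilde p$ in a fixed compact set, which we cover by $O(1)$ charts that are products of $n-1$ squares.

Fix a ball and a chart, and use the flat metric at the centre of the ball. In this metric each square is a parallelogram of area at most one and diameter $O(e^T)$. For fixed small $r$, it is covered by $O(e^T)$ convex cells of diameter at most $r$. This sorts the endpoints into $O(e^{2T}e^{(n-1)T})$ groups.

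Each endpoint lies in a translate of $\mathcal K$, so its flat systole and the distances between its punctures are bounded below. Two endpoints in one group differ by a bounded change of $z$ and by a straight motion of each puncture of length at most $r$. For small $r$, such a motion is realized by a uniformly quasiconformal isotopy. Each group thus has bounded diameter. By proper discontinuity it meets $O(1)$ translates of $\mathcal K$.
\end{proof}

\begin{Lemma}\label{lem:graph}
Suppose that $S\setminus\Gamma$ consists of $k$ tori, with $n$ punctures in total, and $v$ spheres. Then $k+n+h(\Gamma)\leq\kappa$.
\end{Lemma}

\begin{proof}
Put $\Sigma=k+n+h(\Gamma)$. The Euler characteristic gives $n+v\leq2g-2$. The dual graph has first Betti number $r=g-k$, so it has $g+v-1$ edges. Hence $\Sigma\leq k+3g-3$.

Contract the separating edges, and all edges but one in each nonzero homology class. A cycle containing one edge of a class contains them all, so the contracted edges form a forest. The new graph has Betti number $r$ and $h(\Gamma)$ edges.

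If $r\geq2$, all its vertices have valence at least three, so $h(\Gamma)\leq3r-3$ and $\Sigma\leq5g-5-2k$. Adding this to twice the first bound gives $3\Sigma\leq11(g-1)$. If $r\leq1$, then $h(\Gamma)=r$ and $\Sigma\leq3g-2\leq11(g-1)/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fine}]
Write $\gamma=\tau\beta$ as in Proposition~\ref{prop:coarse}. Only finitely many $\beta$ occur, and the set of those that occur shrinks with $\xi$. It therefore suffices to count the cosets $N_\Gamma\beta_*$ for the $\beta$ that occur for every $\xi>0$.

Fix such a $\beta$ and a sequence of segments with $\xi\to0$. Along a subsequence, $X_{n,0}$ converges to a point $Y_0\in\overline\Fc$ at which exactly $\Gamma$ is pinched, and positive multiples of $\omega_n$ converge to a form $\zeta_j\neq0$ on each component $Y_0^j$. The Beltrami coefficients $\tanh(t)\,\bar\omega_n/\omega_n$ of the Teichm\"uller maps converge almost everywhere to $\tanh(t)\,\bar\zeta_j/\zeta_j$. Hence $X_{n,t}$ converges to the nodal surface $Y_t$ obtained from $Y_0$ by these deformations.

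Each path $t\mapsto Y_t^j$ is $1$-Lipschitz. By condition (3), it is $\eps$-thick at $t=0$, at $t=T$, and outside a set of measure at most $\delta T$. Twisting about pinched curves does not affect limits, so $Y_T\in\beta\overline\Fc$.

Let $G$ be the group of mapping classes fixing each oriented curve of $\Gamma$. Since $\beta^{-1}\Gamma\in\mathcal C$, we can write $\beta=\beta'\beta_0$, with $\beta'\in G$ and $\beta_0$ in a finite set depending only on $g$. Modulo twists about $\Gamma$, the element $\beta'$ is a collection of pure mapping classes $\beta_j'$ of the components. There are compact sets $\mathcal K_j$, depending only on $\eps$, such that $Y_0^j\in\mathcal K_j$ and $Y_T^j\in\beta_j'\mathcal K_j$. By Lemma~\ref{lem:limit}, every component is a torus or a sphere.

On a torus with $n_j$ punctures the deformation is affine, again by Lemma~\ref{lem:limit}. By Lemma~\ref{lem:torus} there are at most $C(\eps)e^{(n_j+1)T}$ choices for $\beta_j'$.

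On a sphere, cut the path at $\eps$-thick times into at most $T+1$ pieces of length at most $\delta T+1$. The thick part is cocompact, so $\beta_j'$ is a product of $O(T)$ elements that move a base point by at most $\delta T+C(\eps)$. Its word length in a fixed finite generating set of Dehn twists is thus at most $C(\eps)Te^{K\delta T}$. These twists are about curves whose classes lie in the span of $[\Gamma]$, which is isotropic, so they commute on homology. The sphere therefore contributes at most $C(\eps)T^Ke^{K\delta T}$ matrices modulo $N_\Gamma$.

Multiplying these bounds and applying Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\section{Genus five and higher}\label{sec:high}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to prove the bound with exponent $\kappa+K\delta$ for $0<\delta<1$.

\medskip\noindent\textbf{Step 1: choice of scales.}
Fix an integer $M\geq(3g-3)/\delta^2$ and some $\eps_1<\eps_0$. Given $\eps_k$, choose $T_k\geq\max(1/\delta,\log(1/\eps_k))$ so large that $C(\eps_k)T_k^K\leq e^{\delta T_k}$. Let $\xi_k$ be given by Proposition~\ref{prop:fine}, and put $\eps_{k+1}=\min(\xi_k,\eps_ke^{-2T_k})$. Finally let $\eta=\min_{k\leq M}\delta\xi_k/T_k$.

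Let $\varphi$ be as in the theorem, and put $L=\log\lambda$. Its axis is generated by a holomorphic $1$-form, and we parametrize it so that $\varphi X_t=X_{t+L}$. Since $|\lambda_g|\geq R^{1-\eta}$, the length $L$ is large and no eigenvalue has modulus one. An operator norm is at least the spectral radius, so for all $t$
$$\Delta(t,t+L)\leq gL-\log|\lambda_1\cdots\lambda_g|\leq\eta L.$$

The intervals $[\eps_{k+1},\eps_k)$ are disjoint, and at most $3g-3$ curves are short at any time. So we can choose $k\leq M$ such that the set $\mathcal E\subset\R/L\Z$ of times at which some curve has length in $[\eps_{k+1},\eps_k)$ has measure at most $\delta^2L$. We write $\eps,T,\xi$ for $\eps_k,T_k,\xi_k$.

\medskip\noindent\textbf{Step 2: most segments are good.}
Let $N=\lceil L/T\rceil$. Put $t_i=t_0+iT$ for $0\leq i<N$, and $t_{i+N}=t_i+L$ for all $i\in\Z$. By averaging over $t_0$, we can arrange that at most $\delta^2N$ of $t_0,\dots,t_{N-1}$ lie in $\mathcal E$.

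Call the segment $[t_i,t_{i+1}]$ \emph{bad} if it is the last of its period, or has an endpoint in $\mathcal E$, or meets $\mathcal E$ in measure more than $\delta T$, or has defect more than $\xi$. There are at most $1+2\delta^2N+\delta N+\eta L/\xi\leq5\delta N$ bad segments in a period.

Put $\Gamma_i=\Gamma(X_{t_i})$. Every segment that is not bad is good. Indeed, at time $t_i\notin\mathcal E$ the curves of $\Gamma_i$ are shorter than $\eps_{k+1}\leq\xi$, and the others have length at least $\eps$. By Wolpert's inequality the latter keep length at least $\eps_{k+1}$ along the segment, so they have length at least $\eps$ outside $\mathcal E$. In particular $\Gamma_{i+1}\subset\Gamma_i$ unless the $i$-th segment is bad.

\medskip\noindent\textbf{Step 3: factoring the matrix.}
Choose $m_i\in\Mod(S)$ with $X_{t_i}\in m_i\Fc$ and $m_{i+N}=\varphi m_i$. Let $M_i=(m_i)_*$. Proposition~\ref{prop:coarse}, applied to $m_i^{-1}m_{i+1}$, gives
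\begin{equation}\label{eq:step}
M_{i+1}=\prod_{v\in[\Gamma_i]}\tau_v^{\,n_{i,v}}\cdot M_iB_i,\qquad|n_{i,v}|\leq e^{KT}\max_{c\in\Gamma_i,\ [c]=\pm v}\frac1{\ell_{X_{t_i}}(c)},
\end{equation}
where $B_i$ has $e^{O(T)}$ possible values.

For each $\Gamma\in\mathcal C$ and each coset counted in Proposition~\ref{prop:fine}, fix a representative which, with its inverse, has norm at most $e^{KT}$. For a segment that is not bad, replace $B_i$ by this representative. This multiplies $B_i$ by an element of $N_\Gamma$ of norm $e^{O(T)}$, and such an element is a product of the $\tau_v$ with exponents $e^{O(T)}$. So~\eqref{eq:step} still holds, with a larger $K$. Once $m_i^{-1}\Gamma_i$ is known, there are now at most $e^{(\kappa-h(\Gamma_i)+K\delta)T}$ choices for $B_i$. We make all these choices periodically in $i$.

\medskip\noindent\textbf{Step 4: collecting the twists.}
A \emph{life} of a class $v$ is a maximal interval of indices $i$ with $v\in[\Gamma_i]$. Lives are finite. Otherwise a half-orbit of $v$ under $\varphi_*$ would stay in the finite set $[\Gamma_0]$, and $\varphi_*$ would have an eigenvalue of modulus one. A life can begin only at the end of a bad segment, so $O(\delta N)$ lives end in each period. By periodicity, the numbers of indices in these lives add up to $\sum_{i=0}^{N-1}h(\Gamma_i)$.

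Consider a life with $D$ indices. Just before it and just after it, every curve of class $\pm v$ has length more than $\eps_0e^{-2T}$. These two times differ by at most $(D+1)T$. By Wolpert's inequality, such a curve has length at least $\eps_0e^{-2T}e^{-(D+1)T}$ in between. So the sum $\bar n$ of the exponents $n_{i,v}$ over the life satisfies
\begin{equation}\label{eq:life}
|\bar n|\leq D\,e^{KT}e^{DT}.
\end{equation}

For $v\in[\Gamma_i]$, let $r_{i,v}$ be the sum of the $n_{j,v}$ over the indices $j<i$ of the current life of $v$. Put
$$M_i'=\prod_{v\in[\Gamma_i]}\tau_v^{-r_{i,v}}\cdot M_i.$$
Then $M_{i+N}'=\varphi_*M_i'$. The transvections along $[\Gamma_i]$ commute and fix $[\Gamma_i]$. Also $r_{i+1,v}=0$ when $v\notin[\Gamma_i]$. Hence~\eqref{eq:step} becomes
$$M_i'^{-1}M_{i+1}'=W_iB_i,\qquad W_i=\prod_v\tau_{M_i^{-1}v}^{\,\bar n},$$
where the product is over the classes $v$ whose life ends at $i$, each with its own total $\bar n$. It follows that $\varphi_*$ is conjugate in $\Sp(2g,\Z)$ to
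$$W_0B_0\,W_1B_1\cdots W_{N-1}B_{N-1}.$$

\medskip\noindent\textbf{Step 5: counting.}
Fix $k$ and $N$. We first choose the multicurves $m_i^{-1}\Gamma_i\in\mathcal C$, the bad indices, the classes whose life ends at each index, and the numbers $D$. The last have sum $O(N)$, so there are $e^{O(N)}$ choices in all. By~\eqref{eq:life}, there are then at most
$$\exp\Big(O(N)+O(\delta NT)+T\sum_ih(\Gamma_i)\Big)$$
choices for the $W_i$. By Step 3, there are at most
$$\exp\Big(O(\delta NT)+T\sum_i\big(\kappa-h(\Gamma_i)\big)\Big)$$
choices for the $B_i$. Since $T\geq1/\delta$, the total is at most $e^{(\kappa+K\delta)NT}$. Summing over $k\leq M$ and over $N\leq1+(\log R)/T_k$ gives $O_\delta(R^{\kappa+K\delta})$ conjugacy classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $g\geq5$ we have $11(g-1)/3<g(g+1)/2$, so $\kappa\leq g(g+1)/2-1$. Take $\delta=1/2$ in Theorem~\ref{thm:upper}, and decrease $\eta$ so that $\eta\leq1/2$. The maps with $|\lambda_1\cdots\lambda_g|\geq R^{g-\eta}$ contribute $O(R^{g(g+1)/2-1/2})$ elements to $\mathcal D_g(R)$.

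For any other map, the constant term of the trace polynomial satisfies
$$|f(0)|=\prod_{j\leq g}|\lambda_j+\lambda_j^{-1}|\leq2^gR^{g-\eta}.$$
For $j<g$, the coefficient of $y^{g-j}$ is $O(R^j)$. There are $O(R^{g(g+1)/2-\eta})$ such polynomials, and each of them determines the stretch factor.
\end{proof}

\end{document}
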